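\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Stabilization of the automorphisms of $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Aut{\mathrm{Aut}}
\def\Map{\mathrm{Map}}
\def\Fun{\mathrm{Fun}}
\def\Top{\mathrm{Top}}
\def\Lie{\mathrm{Lie}}
\def\sgn{\mathrm{sgn}}
\def\ch{\mathrm{ch}}
\def\st{\mathrm{st}}
\def\Ss{\mathcal{S}}
\def\Hh{\mathcal{H}}
\def\Ll{\mathcal{L}}
\def\Yy{\mathcal{Y}}
\def\Mm{\mathcal{M}}
\def\Tt{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{question}[subsection]{Question}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

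\begin{abstract}
We show that the automorphism group of the little $n$-discs operad, truncated at arity $r$, agrees in degrees below $n-2r$ with the group $G$ of stable self-equivalences of spheres, up to a summand which does not lift to arity $r+1$. If $r$ is not a prime power, its homotopy groups in positive degrees below $n-2r$ are exactly the stable homotopy groups of spheres. This gives a second stabilization, in the unstable part of the Baez--Dolan table.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

The stabilization hypothesis of Breen, Baez and Dolan \cite{BD} says that $n$-tuply monoidal $k$-categories stop changing once $n\ge k+2$. It is now a theorem in several settings \cite{Bat,GH,HA,Simpson}. Batanin's proof \cite{Bat} displays the reason. An $n$-tuply monoidal $k$-category is an algebra over the little discs operad $E_n$. It sees only the Postnikov truncation $\tau_kE_n$, and this truncation is the terminal operad when $n\ge k+2$.

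The group $\Aut(\tau_kE_n)$ of homotopy automorphisms acts on the theory of $n$-tuply monoidal $k$-categories. Reversing a product or a braiding is the simplest example. In the stable range this group is contractible. Outside that range it is a stage in a tower converging to $\Aut(E_n)$, and one can ask whether any regularity remains.

\begin{question}
Do the symmetries of $E_n$ stabilize as $n$ grows, and if so, to which group?
\end{question}

There are three classical candidates, because there are maps
$$O(n)\to\Top(n)\to\Aut(E_n)\to G(n).$$
Here $G(n)$ is the space of self-equivalences of $S^{n-1}$, and the last map is the action on $E_n(2)\simeq S^{n-1}$. Horel proved that $\Aut(E_2)\simeq O(2)$ \cite{Horel}. Krannich and Kupers proved that $\Top(n)\to\Aut(E_n)$ is not an equivalence for $n\ge3$ \cite{KK}. The automorphisms of the \emph{rationalized} operad are described by graph complexes, by work of Fresse, Turchin and Willwacher \cite{FTW}.

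Integrally, the main tool is the tower of groups $\Aut_r(E_n)$ obtained by keeping only the operations of arity at most $r$. It governs the finite stages of embedding calculus \cite{BW}, and G\"oppl and Weiss described its layers \cite{GW}. But the layers do not become more connected as $r$ grows, so their description alone says little about the groups. The first stage $\Aut_2(E_n)$ was computed in a stable range by Becker and Schultz \cite{BS}. We know of no integral calculation of the later stages for $n\ge3$.

Our answer is that the stable group is the third candidate. We prove (Theorem \ref{main}) that \emph{the truncation $B\Aut_{r+1}(E_n)\to B\Aut_r(E_n)$ factors through a space which maps to $BG(n)$ by an $(n-2r+1)$-connected map}. Thus, in a stable range, every spherical fibration comes from a family of truncated $E_n$-operads. Moreover, after one further truncation a family is determined by its spherical fibration. Already the finite stages have the limiting value:
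$$\pi_i\Aut_r(E_n)\cong\pi_i^{\st}\qquad\text{if $1\le i<n-2r$ and $r$ is not a prime power,}$$
where $\pi_i^{\st}$ is the $i$-th stable stem. The arithmetic condition is necessary for $r\ge5$. In terms of the Baez--Dolan table we obtain, for example,
$$\pi_i\Aut(\tau_kE_n)\cong\pi_i^{\st}\qquad\text{if $k\le 6n-12$ and $1\le i<k-5n$.}$$

The proof uses To\"en's brane action \cite{Toen,MR}, which sends a configuration of discs to its complement, regarded as a cospan of spaces. This action is natural in the operad, and its target depends only on the sphere $E_n(2)$. We show that it is an equivalence in precisely the range to which obstruction theory is sensitive. Every automorphism is then forced to act through $G(n)$. The idea of estimating total fibres of embedding spaces by homotopy automorphisms of complements comes from Goodwillie and Klein \cite{GK}. Prime powers enter through a theorem of Arone and Mahowald \cite{AM}.

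Our range depends on $r$, and we do not determine the untruncated group $\Aut(E_n)$.

\section{Truncated operads and the brane action}

Limits, colimits, fibres, presheaves and mapping spaces are understood in the homotopy invariant sense unless a point-set model is given. We write $\Ss$ for the $\infty$-category of spaces. A map is $c$-connected if its fibres are $(c-1)$-connected. Throughout, $n\ge3$ and $r\ge2$.

\subsection{The Fulton--MacPherson operad}

Our operads are topological and indexed by finite sets. An operad $P$ is \emph{reduced} if $P(\emptyset)$ is a point and $P(1)$ is contractible. Inserting the constant gives maps $P(K)\to P(S)$ for $S\subset K$. We put $K_+=K\sqcup\{*\}$.

Our model for $E_n$ is the Fulton--MacPherson operad $E$ \cite[Chapter 5]{LV}. The space $E(1)$ is a point. For $s\ge2$ the space $E(s)$ is a compact $(n-2)$-connected manifold of dimension
$$d_s=n(s-1)-1.$$
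The group $\Sigma_s$ acts freely on it, with orientation character $\sgn^n$. In particular $E(2)=S^{n-1}$.

The map $E(K_+)\to E(K)$ is a fibre bundle \cite[Theorem 5.8]{LV}. Let $W_u$ be its fibre over $u$. If $|K|\ge2$ and $u$ is an interior point, $W_u$ is the real blow-up of $S^n$ at $\infty$ and at the points of $u$. This is a disc with $|K|$ holes, and operadic composition identifies each boundary sphere with $E(2)$. The fibre is $S^{n-1}$ for $|K|=1$ and a point for $K=\emptyset$. For $u\in E(K)$, $a\in K$ and $v\in E(L)$, composition gives an equivalence
\begin{equation}\label{glue}
W_u\cup_{S^{n-1}}W_v\xrightarrow{\ \simeq\ }W_{u\circ_av}.
\end{equation}
Indeed, for $|K|,|L|\ge2$ the right side is literally this union, according to whether the new point is outside or inside the cluster $L$. For $L=\emptyset$ the hole $a$ is filled in, and the remaining cases are trivial. This is the coherence of $E_n$ in the sense of Lurie \cite[Section 5.1.1]{HA}.

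\subsection{Closed trees and truncations}

A \emph{closed tree} is a finite poset $T$ with a greatest element, the root, such that the elements above any given one form a chain. Its elements are called edges, and $\ch(e)$ is the set of maximal edges strictly below $e$. A morphism of closed trees is an order-preserving map which takes incomparable edges to incomparable edges. Let $\Tt$ be the category of closed trees, and let $\Tt_r$ be the full subcategory where all $|\ch(e)|\le r$. The corolla $C_K$ consists of a root and a set $K$ of incomparable edges below it. We write $\eta=C_\emptyset$.

A presheaf $X$ on $\Tt$ or $\Tt_r$ is a \emph{reduced Segal presheaf} if $X(C_K)$ is contractible for $|K|\le1$ and all the maps $X(T)\to\prod_{e\in T}X(C_{\ch(e)})$ are equivalences. A reduced operad $P$ gives such a presheaf, its nerve $P(T)=\prod_eP(\ch(e))$.

We write $X(K)=X(C_K)$ and $M_KX=\lim_{S\subsetneq K}X(S)$. Given a base point of $X(K)$, we denote by $t_KX$ the fibre of $X(K)\to M_KX$. This is the total fibre of the cube $S\mapsto X(S)$.

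\begin{defin}
We write $\Map_r(P,Q)$ for the space of maps between the restrictions of $P$ and $Q$ to $\Tt_r$, and $\Aut_r(P)\subset\Map_r(P,P)$ for the space of equivalences. Evaluation on $E(2)$ defines $\rho:B\Aut_r(E)\to BG(n)$.
\end{defin}

We use the following known results; see also \cite[Section 7]{KK}.

\begin{pro}\label{known}
\begin{enumerate}
\item The nerve identifies the homotopy theory of reduced operads with that of reduced Segal presheaves on $\Tt$ \cite{CM,FTWsub,GW,Moerdijk}.
\item Right Kan extension along $\Tt_r\subset\Tt$ is fully faithful and preserves reduced Segal presheaves \cite{DL}.
\item For a reduced operad $Q$ we have $\Map(E,Q)\simeq\lim_s\Map_s(E,Q)$ and $\Map_1(E,Q)\simeq *$. For $s\ge2$, a point $f\in\Map_{s-1}(E,Q)$ determines a square of $\Sigma_s$-spaces
$$\begin{array}{ccc}\partial E(s)&\longrightarrow&Q(s)\\ \downarrow&&\downarrow\\ E(s)&\longrightarrow&M_sQ.\end{array}$$
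The fibre of $\Map_s(E,Q)\to\Map_{s-1}(E,Q)$ over $f$ is the space of equivariant diagonal fillers of this square, naturally in $Q$ \cite{GW}.
\end{enumerate}
\end{pro}

\begin{lem}\label{obstruction}
Let $Q\to Q'$ be a map of reduced Segal presheaves on $\Tt_r$. Suppose that $Q(s)\to Q'(s)\times_{M_sQ'}M_sQ$ is $c_s$-connected for $2\le s\le r$. Then $\Map_r(E,Q)\to\Map_r(E,Q')$ is $\min_s(c_s-d_s)$-connected.
\end{lem}

\begin{proof}
By Proposition \ref{known}, each fibre of
$$\Map_s(E,Q)\to\Map_s(E,Q')\times_{\Map_{s-1}(E,Q')}\Map_{s-1}(E,Q)$$
is a space of sections of a fibration over $E(s)/\Sigma_s$, prescribed on the boundary. The base has dimension $d_s$ and the fibres are $(c_s-1)$-connected. So the displayed map is $(c_s-d_s)$-connected, and we conclude by induction.
\end{proof}

\subsection{The brane action}

We need a form of To\"en's construction which is natural in the operad and depends only on a truncation. We give it directly.

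A \emph{region} of a closed tree $T$ is a pair $(A,e)$, where $e$ is an edge and $A$ is a set of pairwise incomparable edges $a\le e$. One should think of the edges as nested discs, and of $(A,e)$ as the disc $e$ with the interiors of the discs $a\in A$ removed. Accordingly, we put $(A,e)\le(A',e')$ if $e\le e'$ and every $a'\in A'$ either satisfies $a'\le a$ for some $a\in A$, or is incomparable with $e$. For $T\in\Tt_r$ let $D(T)$ be the poset of regions with $|A|\le r$. It is functorial in $T$.

Let $P$ be a reduced operad. A point $x\in P(T)$ determines, by composition, an operation $x_{A,e}\in P(A)$ for every region. Suppose that $(A,e)\le(A',e')$. Write $A'=B\sqcup\coprod_{a\in A}A'_a$, where $B$ consists of the edges incomparable with $e$ and $A'_a$ of the edges $a'\le a$. The formula
\begin{equation}\label{theta}
\theta_x(z)=x_{B\sqcup\{e\},e'}\circ_e\bigl(z\circ(x_{A'_a,a})_{a\in A}\bigr)
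\end{equation}
defines maps $P(A)\to P(A')$ and $P(A_+)\to P(A'_+)$. They commute with forgetting $*$, and $\theta_x(x_{A,e})=x_{A',e'}$. By associativity of $P$ they are functorial in the region.

For a singular simplex $\sigma:\Delta^j\to P(T)$, let $W_\sigma(A,e)$ be the space of triples $(t,y,\gamma)$, where $t\in\Delta^j$, $y\in P(A_+)$, and $\gamma$ is a path in $P(A)$ from $\sigma(t)_{A,e}$ to the image of $y$. This is a model for the homotopy fibre of $P(A_+)\to P(A)$. Applying $\theta_{\sigma(t)}$ to $y$ and $\gamma$ makes $W_\sigma$ a functor on $D(T)$. It has two properties:
\begin{itemize}
\item for $f:T'\to T$ we have $W_{f^*\sigma}=W_\sigma\circ D(f)$, after identifying each $A$ with $fA$;
\item a map of simplices, or a map of operads which is a weak equivalence in arities $\le r+1$, induces an objectwise weak equivalence of these functors.
\end{itemize}
A space is naturally equivalent to the nerve of its category of singular simplices. So we obtain a map of presheaves on $\Tt_r$,
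$$b_P:P\longrightarrow\Fun(D(-),\Ss)^{\simeq}.$$
Since $E(T)$ is connected, $b_E$ takes it into a single component, which we call $\Hh(T)$. These components form a presheaf $\Hh$ on $\Tt_r$.

\begin{defin}
Consider the space of pairs $(P,f)$, where $P\in B\Aut_r(E)$ is a presheaf on $\Tt_r$ equivalent to $E$ and $f:P\to\Hh$ is a map. We write $\Yy$ for the component of $(E,b_E)$.
\end{defin}

\begin{pro}\label{lift}
The truncation $B\Aut_{r+1}(E)\to B\Aut_r(E)$ lifts to $\Yy$.
\end{pro}

\begin{proof}
By Proposition \ref{known}, the right Kan extension of $E|_{\Tt_{r+1}}$ is the nerve of a fibrant reduced operad $Q$, and $\Aut(Q)\simeq\Aut_{r+1}(E)$. A cofibrant replacement of $E$ maps to $Q$ by a weak equivalence in arities $\le r+1$. Hence $b_Q$ lands in $\Hh$, and $(Q|_{\Tt_r},b_Q)\in\Yy$.

Let $\Mm$ be the category of reduced operads weakly equivalent to $Q$, with the weak equivalences as morphisms. Its nerve is $B\Aut(Q)$ \cite{DK}. The assignment $(P,\sigma)\mapsto W_\sigma$ is a functor on the category of pairs with $P\in\Mm$, naturally in $T$. It therefore defines a map $\mathrm{colim}_{P\in\Mm}\,P|_{\Tt_r}\to\Hh$. This is a family of points $(P|_{\Tt_r},b_P)$ of $\Yy$ parametrized by the nerve of $\Mm$.
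\end{proof}

\subsection{The target of the brane action}

Let $\mathrm{Tw}(T)$ be the poset of pairs of edges $a\le e$, where $(a,e)\le(a',e')$ if $a'\le a\le e\le e'$. Its nerve is contractible, since $T$ has a greatest element. The map $(a,e)\mapsto(\{a\},e)$ is a natural functor $\mathrm{Tw}(T)\to D(T)$. A diagram in $\Hh(T)$ restricts along it to a diagram of $(n-1)$-spheres and equivalences. We get a natural map
$$\Hh(T)\to\Map(|\mathrm{Tw}(T)|,BG(n))\simeq BG(n).$$
Let $H$ be the fibre of this map from $\Hh$ to the constant presheaf $BG(n)$. All structure maps (\ref{theta}) of $E$ over $\mathrm{Tw}(T)$ are the identity of $E(2)$. So $b_E$ lifts to a map $b:E\to H$.

\begin{pro}\label{target}
\begin{enumerate}
\item $\Hh(C_S)$ is the classifying space of the automorphisms of the cospan $\coprod_SS^{n-1}\to W_S\leftarrow S^{n-1}$ given by a disc with $|S|$ holes. Here the automorphisms act on each sphere separately. Restriction to a subset of $S$ fills in holes.
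\item $H$ is a reduced Segal presheaf with connected values.
\item If $P$ is a reduced Segal presheaf on $\Tt_r$, evaluation at $\eta$ gives a map $\Map(P,\Hh)\to BG(n)$ with fibre $\Map_r(P,H)$.
\item The resulting map $\varepsilon:\Yy\to BG(n)$ is homotopic to the composite of $\Yy\to B\Aut_r(E)$ with $\rho$.
\end{enumerate}
\end{pro}

\begin{proof}
Call the regions $(\{e\},e)$ and $(\ch(e),e)$ \emph{elementary}. They represent the edges and the vertices of $T$, and their order is the incidence relation. The elementary regions contained in a given region form a subtree. For $E$ the diagram of fibres is defined on all regions, of any size. Cutting a region along an edge and applying (\ref{glue}) repeatedly shows that its value is the colimit of the values on this subtree. Thus every diagram in $\Hh(T)$ is left Kan extended from the elementary regions.

At the vertices with $\ch(e)=\emptyset$, which are maximal elementary regions, the value is a point and carries no data. So restriction to the other elementary regions embeds $\Hh(T)$ as a component of the space of diagrams on them. For a corolla this is (1). In particular $H(\eta)$ and $H(C_1)$ are contractible.

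For general $T$, the poset of these other regions is glued from the corresponding posets for the corollas $C_{\ch(e)}$ along their common edges. It follows that $H(T)\to\prod_eH(\ch(e))$ is an inclusion of components. A disc with holes centred on a line admits a reflection preserving each hole. Hence $\Hh(C_S)\to BG(n)$ is onto on $\pi_1$, and $H(S)$ is connected. Since $H(T)$ is not empty, (2) follows.

For (3), let $T^+$ be $T$ with a new root. There are natural maps $T\to T^+\leftarrow\eta$, and both $P(T^+)\to P(T)$ and $P(\eta)\to *$ are equivalences. These maps contract the category of elements of $P$. So $\mathrm{colim}\,P\simeq *$, and the space of maps from $P$ to the constant presheaf $BG(n)$ is $BG(n)$. This gives (3).

For (4), let $e$ be the root of $C_{\{1,2\}}$. A diagram $W\in\Hh(C_{\{1,2\}})$ contains the map $*\simeq W(\emptyset,2)\to W(\{1\},e)$, whose target is the underlying sphere of $W$. So a pair $(P,f)\in\Yy$ naturally determines a map from $P(2)$ to the sphere $\varepsilon(P,f)$. For $(E,b_E)$ this map is the identity of $E(2)$, by (\ref{theta}). Since $\Yy$ is connected, it is always an equivalence.
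\end{proof}

\section{Stabilization of automorphisms}

\subsection{Total fibres}

Put $m=n-2$. Fix a set $K$ with $s=|K|\ge2$ and a disc $W_K$ with holes indexed by $K$. For $S\subset K$ let $W_S\supset W_K$ be obtained by filling in the holes outside $S$. The cube $S\mapsto W_S$ is equivalent to the cube of wedges $\bigvee_SS^{m+1}$ and collapse maps. Let $x_j\in\pi_{m+1}W_K$ be the class of the $j$-th inner boundary sphere.

For $\emptyset\ne L\subset K$, let $N_L$ be the total fibre of the face obtained by filling in holes of $L$ only. By Hilton's theorem \cite{Hilton}, $\pi_*N_L$ is the summand of $\pi_*W_K$ indexed by the basic products which involve every letter of $L$. A basic product of length $\ell$ has dimension $\ell m+1$. Together with the Freudenthal theorem this shows that composition gives an isomorphism
\begin{equation}\label{hilton}
\pi_qN_L\cong\Ll(L)\otimes\pi^{\st}_{q-|L|m-1}\qquad\text{for }q\le(|L|+1)m.
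\end{equation}
Here $\Ll(L)$ is the group generated by the Whitehead products in which each $x_l$, $l\in L$, occurs once. For any chosen $i\in L$ it has a basis consisting of the products $[\cdots[[x_i,x_{l_1}],x_{l_2}]\cdots]$, one for each ordering of $L\setminus i$. Under permutation of the letters it is the module $\Lie(|L|)\otimes\sgn^m$.

Fix $i\in K$. The maps $E(S\cup i)\to E(S)$, for $S\subset K\setminus i$, have homotopy sections, and their fibres form the cube $W_S$. So $t_KE$ is the total fibre of $(W_S)_{S\subset K\setminus i}$, and its homotopy groups inject into those of $W_{K\setminus i}$ and of $E(K)$. By Hilton's theorem again, filling in the hole $i$ gives
\begin{equation}\label{fn}
\pi_qN_{K\setminus i}\cong\pi_qt_KE\qquad\text{for }q\le sm.
\end{equation}
In particular $t_KE$ is $(s-1)m$-connected. We write $\mathbf M_s=\pi_{(s-1)m+1}t_KE$. It is a $\Sigma_s$-submodule of a homotopy group of the simply connected space $E(K)$.

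\begin{pro}\label{metastable}
\begin{enumerate}
\item For $2\le s\le r$ the map $E(s)\to H(s)\times_{M_sH}M_sE$ induced by $b$ is $(sm-1)$-connected.
\item For $s\ge2$ there is an exact sequence of $\Sigma_s$-modules
$$0\to\mathbf M_s\otimes\sgn^n\to\mathrm{Ind}_{\Sigma_{s-1}}^{\Sigma_s}\Lie(s-1)\to\Lie(s)\to0.$$
\end{enumerate}
\end{pro}

The kernel of the last map in (2) is the well-known cyclic Lie module, cf.\ \cite{Whitehouse}. We get the sequence as a by-product of the proof of (1), and for this purpose we may take $r\ge s$.

\begin{proof}
Let $\Map_\partial(W_S)$ be the space of self-maps of $W_S$ fixing the boundary, based at the identity, and let $\Aut_\partial(W_S)$ be the subspace of equivalences. Extension by the identity makes these into cubes. By Proposition \ref{target}(1) there are fibre sequences of cubes
$$\Omega H(S)\to\Omega\Hh(C_S)\to G(n),\qquad\Aut_\partial(W_S)\to\Omega\Hh(C_S)\to G(n)\times G(n)^S.$$
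Both base cubes are cartesian, since $s\ge2$. Thus $\Omega t_KH$ is the total fibre of $\Aut_\partial(W_\bullet)$. It is a union of components of the total fibre $F$ of $\Map_\partial(W_\bullet)$. Under this identification $b$ is given by the monodromy of the bundle of discs with holes over $E(K)$, whose boundary is trivialized.

Choose disjoint unknotted arcs in $W_K$ from the outer boundary to the holes. The space $W_S$ is obtained from its boundary and the arcs indexed by $S$ by attaching one $n$-cell. Restriction to these arcs gives a fibre sequence
$$\Omega^nW_S\to\Map_\partial(W_S)\to\prod_{j\in S}\Omega W_S.$$
It is natural in $S$, if we represent the fibre by the maps supported in a fixed small ball disjoint from the arcs. Taking total fibres, we obtain
\begin{equation}\label{arcs}
\Omega^nN_K\to F\to\prod_{j\in K}\Omega N_{K\setminus j}.
\end{equation}

The connecting homomorphism of (\ref{arcs}) is a map
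$$\partial_q:\bigoplus_{j\in K}\pi_qN_{K\setminus j}\to\pi_{q+m}N_K,$$
and it can be computed in $\pi_*W_K$. The $n$-cell is attached along the difference between the outer sphere and the sum of the inner spheres, each joined to the base point by its arc. Varying the $j$-th arc lets $\Omega W_K$ act on $x_j\in\Omega^{n-1}W_K$. On homotopy groups this action is the Whitehead product with $x_j$ \cite{Whitehead}. Therefore
$$\partial_q\bigl((u_j)_j\bigr)=\pm\sum_j[u_j,x_j].$$

Suppose that $q\le sm$. Then (\ref{hilton}) applies to the source and the target of $\partial_q$, with the same stem. All elements $\alpha\in\pi_q(S^{(s-1)m+1})$ are suspensions, so $[w\circ\alpha,x_j]=\pm[w,x_j]\circ\Sigma^m\alpha$. Up to sign, $\partial_q$ is therefore the tensor product of a stable stem with the map
$$\bigoplus_{j\in K}\Ll(K\setminus j)\to\Ll(K),\qquad(w_j)_j\mapsto\sum_j[w_j,x_j].$$
On the summands with $j\ne i$ this map is a bijection, up to signs, between the bases of products beginning with $x_i$. Hence $\partial_q$ is onto, and its kernel projects isomorphically to $\pi_qN_{K\setminus i}$. The exact sequence of (\ref{arcs}) now shows that $F$ is connected, so that $F\simeq\Omega t_KH$. It also shows that restriction to the $i$-th arc gives
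\begin{equation}\label{tH}
\pi_qt_KH\cong\pi_{q-1}F\cong\pi_qN_{K\setminus i}\qquad\text{for }1\le q\le sm-1.
\end{equation}

Consider next the composite
\begin{equation}\label{push}
\pi_qt_KE\to\pi_qt_KH\to\pi_qN_{K\setminus i}\to\pi_qt_KE,
\end{equation}
where the last map fills in the hole $i$. A class in $\pi_qt_KE$ is represented by a family in which only the point $i$ moves, inside $W_{K\setminus i}$. Its monodromy drags the end of the $i$-th arc along. After the hole $i$ is filled in, the arc has been changed by the trajectory of that point. So (\ref{push}) is $\pm1$, with a sign independent of $i$. By (\ref{fn}) and (\ref{tH}), the map $\pi_qt_KE\to\pi_qt_KH$ is an isomorphism for $1\le q\le sm-1$. In particular $\pi_1t_KH=0$.

We check by induction on $s$ that $t_KH$ is connected. The space $M_KH$ is the top of a finite tower of fibrations whose fibres are products of spaces $t_SH$ with $S\subsetneq K$. These are simply connected by induction, so $M_KH$ is simply connected. Since $H(K)$ is connected, so is $t_KH$. The same tower shows that $M_KE$ is connected. The map in (1) is a map over $M_KE$ which is $t_KE\to t_KH$ on fibres. This proves (1).

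For (2), take $q=(s-1)m+1$. The above gives an exact sequence
$$0\to\mathbf M_s\to\bigoplus_{j\in K}\Ll(K\setminus j)\to\Ll(K)\to0.$$
By (\ref{push}), the $j$-th component of the first map is, up to a common sign, the identification under which $x_l$ is the sphere traced by the point $j$ around the point $l$. So both maps commute with permutations of $K$. Tensoring with $\sgn^n=\sgn^m$ gives (2).
\end{proof}

\subsection{The layers}

Let $\Phi_s$ be the fibre of $\Aut_s(E)\to\Aut_{s-1}(E)$ over the identity. We use the following result of Arone and Mahowald \cite[Section 3]{AM}: for $s\ge2$ the groups $H_j(\Sigma_s;\Lie(s))$ are finite, and they contain $p$-torsion for some $j$ if and only if $s$ is a power of the prime $p$. Up to a shift, these groups are the homology of the $s$-th Goodwillie layer of an odd sphere.

\begin{lem}\label{layers}
Let $s\ge3$ and $0\le i\le n-2s+1$. Then $\pi_i\Phi_s$ is finite. Its order is prime to $p$ unless $s$ or $s-1$ is a power of $p$.
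\end{lem}

\begin{proof}
The homology of $E$ is generated by binary operations \cite{Cohen}, and the spaces $E(s)$ are simply connected. So an element of $\Map_s(E,E)$ which restricts to the identity on $\Tt_{s-1}$ is invertible. By Proposition \ref{known}(3), $\Phi_s$ is therefore the whole space of sections, fixed on the boundary, of a fibration over $B=E(s)/\Sigma_s$. This fibration has fibre $t_KE$ and a base section.

Let $Z$ be the spectrum of sections of its fibrewise suspension spectrum which vanish on $\partial B$. The bound on $i$ says that $d_s+i\le sm$, and $sm\le2(s-1)m$. The fibrewise Freudenthal theorem thus gives $\pi_i\Phi_s\cong\pi_iZ$. There is a spectral sequence
\begin{equation}\label{ss}
H^a(B,\partial B;\pi^{\st}_q(t_KE))\Longrightarrow\pi_{q-a}Z.
\end{equation}
A nonzero term with $q-a=i$ has $(s-1)m<q\le sm$ and
$$d_s-a\le2s-4+i\le n-3.$$
The map $B\to B\Sigma_s$ is $(n-1)$-connected. By Poincar\'e duality, (\ref{hilton}) and (\ref{fn}), such a term is
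$$H_{d_s-a}\bigl(\Sigma_s;\ \mathbf M_s\otimes\sgn^n\otimes\pi^{\st}_{q-(s-1)m-1}\bigr).$$
This identification holds for negative $i$ as well. By Proposition \ref{metastable}(2), Shapiro's lemma and the theorem of Arone and Mahowald, the groups $H_j(\Sigma_s;\mathbf M_s\otimes\sgn^n)$ are finite. Their orders are prime to $p$ unless $s$ or $s-1$ is a power of $p$. The universal coefficient theorem finishes the proof.
\end{proof}

\subsection{The stabilization theorem}

Recall that $\pi_0G(n)=\{\pm1\}$ and that $\pi_iG(n)\cong\pi_i^{\st}$ for $1\le i\le n-3$. We write
$$\kappa_i(r)=\ker\bigl(\pi_i\Aut_r(E_n)\to\pi_iG(n)\bigr).$$

\begin{theorem}\label{main}
Let $r\ge2$ and $n\ge2r$.
\begin{itemize}
\item[(a)] The truncation map has a factorization
$$B\Aut_{r+1}(E_n)\to\Yy\to B\Aut_r(E_n)$$
such that the composite $\Yy\to B\Aut_r(E_n)\to BG(n)$ is $(n-2r+1)$-connected. In particular, for $0\le i<n-2r$ the map $\pi_i\Aut_r(E_n)\to\pi_iG(n)$ is a split surjection, and $\kappa_i(r)$ meets the image of $\pi_i\Aut_{r+1}(E_n)$ trivially.
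\item[(b)] Let $r\ge4$ and $1\le i<n-2r$. Then $\kappa_i(r)$ is finite, and its order is prime to $p$ unless $r$ is a power of $p$. Hence, if $r$ is not a prime power,
$$\pi_i\Aut_r(E_n)\cong\pi_i^{\st}.$$
\item[(c)] Let $r\ge5$ be a power of $p$. There is a number $N$, depending only on $r$, such that for every sufficiently large $n$ some $\kappa_i(r)$ with $1\le i\le N$ contains $p$-torsion.
\end{itemize}
\end{theorem}

\begin{proof}
The factorization in (a) is Proposition \ref{lift}. By Proposition \ref{target}(4), the composite to be studied is $\varepsilon$. A reflection of $\RR^n$ gives a loop in $B\Aut_{r+1}(E)$ which acts on $E(2)$ with degree $-1$. So $\varepsilon$ is onto on $\pi_1$, and its fibre is connected. By Proposition \ref{target}(3), this fibre is the component of $b$ in the homotopy quotient of $\Map_r(E,H)$ by $\Aut_r(E)$. Its loop space is therefore a union of components of the fibre over $b$ of
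$$\Map_r(E,E)\to\Map_r(E,H),\qquad\phi\mapsto b\circ\phi.$$
We have
$$(sm-1)-d_s=s(n-2)-n(s-1)=n-2s.$$
So this map is $(n-2r)$-connected, by Proposition \ref{metastable}(1) and Lemma \ref{obstruction}. Hence the fibre of $\varepsilon$ is $(n-2r)$-connected, which proves the first assertion. For $i<n-2r$ the group $\pi_{i+1}\Yy$ maps isomorphically to $\pi_iG(n)$. Its image in $\pi_i\Aut_r(E)$ is thus a complement to $\kappa_i(r)$, and it contains the image of $\pi_i\Aut_{r+1}(E)$. This proves (a).

For (b) we compare $\kappa_i(r)$ with two layers. By (a) for $r-1$, the group $\kappa_i(r)$ maps to zero in $\pi_i\Aut_{r-1}(E)$. So it lies in the image of $\pi_i\Phi_r$, and it is finite by Lemma \ref{layers}. By (a) for $r$, the connecting homomorphism embeds $\kappa_i(r)$ in $\pi_{i-1}\Phi_{r+1}$. This includes the case $i=1$, since we have a fibre sequence of grouplike monoids.

Now suppose that $r$ is not a power of $p$. If $r-1$ is not a power of $p$ either, the order of $\pi_i\Phi_r$ is prime to $p$. If $r-1$ is a power of $p$, then $r+1$ is not, because $r-1\ge3$. In that case the order of $\pi_{i-1}\Phi_{r+1}$ is prime to $p$. This proves (b).

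For (c), note that $r-1\ge4$ is not a power of $p$. By (a) and (b), for fixed $i\ge1$ and large $n$ the map $\pi_{i+1}\Aut_r(E)\to\pi_{i+1}\Aut_{r-1}(E)$ is $p$-locally onto. So the $p$-primary part of $\pi_i\Phi_r$ embeds in $\kappa_i(r)$. Let $Z_n$ be the $p$-localization of the spectrum $Z$ in the proof of Lemma \ref{layers}, with $s=r$. If (c) fails, then for every $N$ there are arbitrarily large $n$ with $\pi_iZ_n=0$ for $1\le i\le N$.

By (\ref{ss}), the groups $\pi_iZ_n$ vanish for $i<4-2r$. For $i\le0$ they are finite, of order bounded independently of $n$. So the Postnikov sections $\tau_{\le0}Z_n$ fall into finitely many homotopy types.

By (\ref{hilton}) and (\ref{fn}), the reduced homology of $t_KE$ in degrees below $rm$ is $\mathbf M_r$, concentrated in degree $(r-1)m+1$. The analogue of (\ref{ss}) for mod $p$ homology and Proposition \ref{metastable}(2) therefore give, for $j<n-2r$,
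\begin{align*}
H_j(Z_n;\FF_p)&\cong H_{j+2r-4}(\Sigma_r;\mathbf M_r\otimes\sgn^n\otimes\FF_p)\\
&\cong H_{j+2r-3}(\Sigma_r;\Lie(r)\otimes\FF_p).
\end{align*}
One homotopy type $X$ occurs as $\tau_{\le0}Z_n$ for arbitrarily large $N$ and $n$. Its homology is then given by this formula for all $j$. So $H^*(X;\FF_p)$ is nonzero, by \cite{AM}, and it has polynomial growth, as does the homology of any finite group with finite coefficients.

On the other hand, $X$ has finitely many nonzero homotopy groups, all finite $p$-groups. Since the Steenrod algebra $\mathcal A$ is coherent, $H^*(X;\FF_p)$ is a finitely presented $\mathcal A$-module. It is therefore induced from a nonzero finite module over a finite Hopf subalgebra, over which $\mathcal A$ is free \cite{Margolis}. The growth of such a module is not bounded by any polynomial. This contradiction proves (c).
\end{proof}

A map $X\to B\Aut(E_n)$ is a family of $E_n$-operads over $X$. For instance, a vector bundle of rank $n$ gives the family of fibrewise Fulton--MacPherson operads. Its spherical fibration is the sphere bundle.

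\begin{corol}[Stabilization for families]
Let $n\ge2r\ge4$ and let $X$ be a CW complex of dimension at most $n-2r$. Every spherical fibration over $X$ with fibre $S^{n-1}$ underlies a family of $r$-truncated $E_n$-operads. Two families of $E_n$-operads over $X$ have equivalent $r$-truncations if and only if their spherical fibrations are equivalent.
\end{corol}

\begin{proof}
By Theorem \ref{main}(a), the map $[X,\Yy]\to[X,BG(n)]$ is a bijection, and the $r$-truncation of a family is induced from a map $X\to\Yy$.
\end{proof}

In this range, then, the truncated operads of a vector bundle or a topological $\RR^n$-bundle remember exactly its fibre homotopy type. The case $i=0$ of Theorem \ref{main}(a) also shows that, for $2\le r<n/2$, every automorphism of $E_n$ agrees up to homotopy in arities $\le r$ with the identity or with a reflection.

We return to the table of $n$-tuply monoidal $k$-categories.

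\begin{corol}[Stabilization in the unstable region]
Suppose that $r\ge2$ is not a prime power and that $k\le r(n-2)$. Then
$$\pi_i\Aut(\tau_kE_n)\cong\pi_i^{\st}\qquad\text{for }1\le i<k-(r-1)n.$$
\end{corol}

\begin{proof}
We may assume that the range is not empty. Objectwise Postnikov truncation is a localization of presheaves and preserves the Segal condition. So $\Map(\tau_kE,\tau_kE)\simeq\Map(E,\tau_kE)$.

Compute $t_KE$ one direction at a time. First forget a point $i$, and then collapse the wedge summands of $W_{K\setminus i}$. Every map which occurs is onto on homotopy groups. Hence $t_K(\tau_kE)\simeq\tau_k(t_KE)$, and, as before, $M_K(\tau_kE)$ is connected.

For $|K|>r$ the space $t_KE$ is $rm$-connected, so $t_K(\tau_kE)$ is contractible. By Proposition \ref{known}(3), $\Map(E,\tau_kE)\simeq\Map_r(E,\tau_kE)$. For every $K$ the map $t_KE\to t_K(\tau_kE)$ is $(k+1)$-connected. By Lemma \ref{obstruction}, the map $\Map_r(E,E)\to\Map_r(E,\tau_kE)$ is $(k+2-(r-1)n)$-connected. Finally $k-(r-1)n\le n-2r$, so Theorem \ref{main}(b) applies.
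\end{proof}

\begin{remark}
The group $\Aut_2(E_n)$ consists of the self-equivalences of $S^{n-1}$ which commute with the antipodal map. In positive stable degrees its homotopy groups are those of $\Sigma^\infty\RR P^\infty_+$, and $\rho$ is the transfer \cite{BS}. So for $r=2$ the splitting in Theorem \ref{main}(a) recovers the Kahn--Priddy theorem \cite{KP}. The theorem extends that splitting to every arity. It also shows that no nonzero element in the kernel of the transfer extends to the operations of arity three.
\end{remark}

\begin{remark}
Theorem \ref{main} fixes $r$ and lets $n$ grow. It does not allow these two limits to be interchanged. For the untruncated operad it determines the map $B\Aut(E_n)\to B\Aut_r(E_n)$ on the $(n-2r)$-skeleton, but it leaves open the homotopy groups of $\Aut(E_n)$ itself.
\end{remark}

\renewcommand{\refname}{Bibliography.}
\end{document}
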